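\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nz}{\mathbb{N}_0}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\Large The Chord Diagram Structure of Dual Conformal/Conformal\\[1mm]
$n$-Point Functions in Momentum Space in $d>2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study scalar $n$-point functions that satisfy the conformal Ward identities (CWIs) both in the ordinary coordinates and in the dual coordinates of momentum space. For $n=4$ they are known in terms of Appell functions and 3K integrals. We determine, for every $n$ and every $d>2$, all the scaling dimensions and dual weights for which such a correlator exists. They form $(2n-1)!!$ families with $n-1$ parameters each, labelled by chord diagrams. Outside these families the equations have no nonzero solution, even locally. In each family, away from an explicit set of hyperplanes, the solution defined on the whole of Euclidean momentum space is unique up to a constant. It is built from shadow transformations, and on an open set of real parameters it is a convergent planar Feynman integral. In particular, identical operators of generic dimension admit such a correlator exactly when $n$ is even, and the two sets of CWIs determine the rectangular fishnet integrals of any size.
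\end{abstract}

\section{Introduction}

Conformal symmetry fixes the 2- and 3-point functions of scalar primary operators up to constants. From four points on it leaves an arbitrary function of the cross ratios, which has to be found from the dynamics or from a further symmetry.

In momentum space the conformal Ward identities (CWIs) are of second order. For 3-point functions they reduce to the system of Appell's function $F_4$, and the regular solution is an integral of three Bessel functions, the 3K integral \cite{CDMS,BMS1}. For $n$-point functions the general solution is an integral which still contains the arbitrary function \cite{BMS2}. A natural further requirement is dual conformal symmetry, first observed in planar Feynman integrals \cite{DHSS}, which acts on the variables $y_j$ defined by $p_j=y_j-y_{j+1}$.

Corian\`o and Maglio imposed both symmetries on scalar 4-point functions \cite{MC,CM}. For equal dual weights and equal dimensions of opposite operators, they found that the dual conformal/conformal (DCC) solution is again a single 3K integral. Corian\`o has recently completed the parity-even 4-point problem \cite{C26}. Allowing arbitrary dual weights, he obtained four hypergeometric families and a list of power and logarithmic solutions, and showed that collinear regularity selects the 3K combination. These analyses rest on the reduction of the CWIs to equations in two cross ratios.

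The two symmetries together generate a Yangian \cite{DHP,LMMM}. Many Feynman integrals are known to be Yangian invariant, among them the fishnets \cite{CKLMZ} and the graphs drawn on a Baxter lattice, or loom \cite{Z,KLM,LRS}. The symmetry has been used to bootstrap the box and to constrain 6-point integrals \cite{LMM}, and the consistency conditions of the equations have been examined in \cite{LM}. To our knowledge it has not been determined, for general $n$, which weights allow a solution, or whether the symmetry then fixes it. These are the two questions addressed here.

\subsection{The $n$-point analysis}

Let $\D_j$ be the scaling dimensions and $w_j$ the dual weights. Divide a circle into $2n$ arcs by $2n$ points, and assign to the arcs, in order, the numbers
\begin{equation}\label{arcs}
\tfrac d2-w_1,\quad \tfrac d2-\D_1,\quad \tfrac d2-w_2,\quad \tfrac d2-\D_2,\quad\dots,\quad \tfrac d2-w_n,\quad \tfrac d2-\D_n .
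\end{equation}
We call a pairing of the points by $n$ chords \emph{balanced} if these numbers add up to $d/2$ on each side of every chord. By a DCC correlator we mean a tempered distribution that solves both sets of CWIs on all of Euclidean momentum space. For all $n$, all integers $d>2$ and all complex $\D_j,w_j$ we prove the following.

\begin{itemize}
\item[(A)] A nonzero DCC correlator exists if and only if there is a balanced diagram. If there is none, the CWIs have no nonzero solution on any open set of momenta.
\item[(B)] Under the non-resonance condition \eqref{NR}, which holds generically for every diagram, the correlator is unique up to a constant.
\item[(C)] If all the crossing angles of the diagram lie between $0$ and $d/2$, a DCC correlator is given by the convergent Feynman integral \eqref{feyn}.
\end{itemize}

Several of our tools come from earlier work. The Lax operator, and the permutation of its parameters by shadow transformations and by powers of distances, are due to Chicherin, Derkachov and Isaev \cite{CDI}. For Yangians of general linear type, invariants were related to Baxter lattices and to functional equations in \cite{FKKS}, and were built from transpositions in \cite{CDK,KLS}. The integrals in (C) are of the loom type studied in \cite{Z,KLM}. The main new statements are the converse ones, namely the necessity in (A) and the uniqueness in (B).

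\section{Conformal Ward identities in ordinary and dual coordinates}

We set $h=d/2$ and $\Nz=\{0,1,2,\dots\}$. The generators acting on a scalar of weight $w$ at the point $y\in\mathbb R^d$ are
\begin{equation}\label{gens}
P^\mu=\partial^\mu,\qquad M^{\mu\nu}=y^\mu\partial^\nu-y^\nu\partial^\mu,\qquad D=y\cdot\partial+w,\qquad K^\mu=2y^\mu D-y^2\partial^\mu .
\end{equation}
The CWIs of an $n$-point function state that the sum of each generator over the $n$ points annihilates it. We make no assumption about parity.

To a tempered distribution $\Phi(p_1,\dots,p_{n-1})$, with $p_n=-p_1-\dots-p_{n-1}$, we associate
\begin{equation}\label{FG}
G(x)=\int\prod_{j<n}d^dp_j\;e^{i\sum_{j=1}^n p_j\cdot x_j}\,\Phi,\qquad F(y)=\Phi(y_1-y_2,\dots,y_{n-1}-y_n).
\end{equation}
Then $\Phi$ is a DCC correlator if $G$ satisfies the CWIs with weights $\D_j$ and $F$ satisfies them with weights $w_j$. Requiring the equations to hold at all momenta, including collinear ones, takes the place of the regularity conditions of \cite{MC,C26}. Contact terms and disconnected correlators are allowed.

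In terms of $\Phi$, the CWIs of $G$ consist of rotational invariance and of the equations \cite{CDMS,BMS1}
\begin{align}
&\Big[\sum_{j<n}p_j\cdot\frac{\partial}{\partial p_j}+(n-1)d-\sum_{j=1}^n\D_j\Big]\Phi=0,\label{dil}\\
&\mathcal K^\kappa\Phi\equiv\sum_{j<n}\Big[2(\D_j-d)\frac{\partial}{\partial p_j^\kappa}+p_j^\kappa\frac{\partial^2}{\partial p_j^\nu\partial p_j^\nu}-2p_j^\nu\frac{\partial^2}{\partial p_j^\nu\partial p_j^\kappa}\Big]\Phi=0.\label{sct}
\end{align}
A \emph{local solution} is a smooth function on an open set of momenta that satisfies these identities and the dual ones.

\subsection{Chord diagrams}

We denote the numbers \eqref{arcs} by
\begin{equation}
\theta_{2j-1}=h-w_j,\qquad \theta_{2j}=h-\D_j,\qquad \theta_{k+2n}=\theta_k .
\end{equation}
The dual dilatation identity gives $\Phi$ the degree $-\sum_j w_j$. By \eqref{dil}, a nonzero solution therefore requires $\theta_1+\dots+\theta_{2n}=d$, which we assume from now on. We introduce numbers $a_k$, defined up to a common shift, by
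\begin{equation}\label{adef}
a_{k+1}-a_k=\theta_k,\qquad a_{k+2n}=a_k+d .
\end{equation}
Every sequence $a=(a_1,\dots,a_{2n})\in\mathbb C^{2n}$ arises in this way, and we write $\Hs(a)$ for the corresponding space of DCC correlators.

The number $a_k$ sits at the $k$-th point of the circle and $\theta_k$ on the arc that follows it. The arc $2j-1$ belongs to $y_j$ and the arc $2j$ to $x_j$. A chord $(k,l)$ with $1\le k<l\le 2n$ is said to open at $k$ and to close at $l$, and its \emph{label} is $a_k$. A diagram is balanced when
\begin{equation}\label{bal}
a_l=a_k+h\qquad\text{for every chord }(k,l),\ k<l .
\end{equation}
For a given diagram the labels $b_1,\dots,b_n$ are free, and their $n-1$ independent differences determine all the weights.

The two sets of coordinates enter symmetrically. Indeed, with cyclic indices,
\begin{equation}
\sum_j(y_j-y_{j+1})\cdot x_j=-\sum_j(x_j-x_{j+1})\cdot y_{j+1},
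\end{equation}
so that, by Fourier inversion, the relation \eqref{FG} between $F$ and $G$ is preserved up to a constant under $F\leftrightarrow G$, $(y_j,x_j)\to(x_j,y_{j+1})$. Hence
\begin{equation}\label{rot}
\Hs(a_1,\dots,a_{2n})\cong\Hs(a_2,\dots,a_{2n+1}),
\end{equation}
and any of the $2n$ points can be taken as the first.

\subsection{1- and 2-point functions}

For $n=1$, $F$ is a constant and $w_1$ must vanish. Thus $\Hs(a_1,a_2)$ has dimension one if $a_2=a_1+h$, and is zero otherwise. For $n=2$ there are three diagrams, and each carries an elementary solution:
\begin{equation}
\begin{array}{lll}
(13)(24):\quad&\D_1=\D_2=h-w_1=h-w_2,&\Phi=|p_1|^{2\D_1-d},\\[1mm]
(12)(34):&w_1=w_2=0,\quad \D_1+\D_2=d,\qquad&\Phi=1,\\[1mm]
(14)(23):&\D_1=\D_2=0,\quad w_1+w_2=d,&\Phi=\delta^d(p_1).
\end{array}
\end{equation}

\subsection{The special CWI in the dual variables}\label{sec:Y}

In the variables $y_j$, the operator $\mathcal K^\kappa$ is a level-one Yangian generator \cite{LMMM}. We give the derivation because the exact parameters are needed.

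On a translation invariant $F$ we have $\partial/\partial p_j=Q_j\equiv\partial_1+\dots+\partial_j$, where $\partial_j=\partial/\partial y_j$ and $Q_0=Q_n=0$. The second order part of \eqref{sct} is $\sum_jW^\kappa(y_j-y_{j+1};Q_j,Q_j)$, where
\begin{equation}
W^\kappa(y;A,B)=y^\kappa A\cdot B-(y\cdot A)B^\kappa-(y\cdot B)A^\kappa
\end{equation}
with $y$ written to the left. Summation by parts turns it into $\sum_jW^\kappa(y_j;\partial_j,Q_j+Q_{j-1})$. On $F$ one has $Q_j+Q_{j-1}=\sum_{k\ne j}\sgn(j-k)\,\partial_k$, and therefore
\begin{equation}\label{Ky}
\mathcal K^\kappa=\sum_{j\neq k}\sgn(j-k)\big(M_j^{\kappa\nu}P_k^\nu-D_jP_k^\kappa\big)+\sum_kc_kP_k^\kappa,\qquad
c_k=\sum_{j\ne k}\sgn(j-k)\,w_j+2\sum_{j=k}^{n-1}(\D_j-d).
\end{equation}
Now $c_{k+1}-c_k=\theta_{2k-1}+2\theta_{2k}+\theta_{2k+1}$, and a common shift of the $c_k$ has no effect on $F$. We may then replace $c_k$ by $2m_k$, where
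\begin{equation}
m_k=\tfrac12(a_{2k-1}+a_{2k}).
\end{equation}

We use the embedding space $\mathbb R^{d+1,1}$, with $X^2=X^\mu X^\mu+2X^+X^-$. A scalar of weight $w$ is a function of degree $-w$ on the null cone, evaluated at $(X^+,X^-,X^\mu)=(1,-y^2/2,y^\mu)$. The generators $J_{AB}=X_A\partial_B-X_B\partial_A$ become
\begin{equation}
J_{-\mu}=P_\mu,\qquad J_{-+}=-D,\qquad J_{\mu\nu}=M_{\mu\nu},\qquad J_{+\mu}=\tfrac12K_\mu .
\end{equation}
Eq.~\eqref{Ky} then reads $\mathcal K_\kappa=2Y_{-\kappa}$, with
\begin{equation}\label{Y}
Y_{AB}=\sum_jm_jJ_{j,AB}+\frac12\sum_{j\ne k}\sgn(j-k)\,\eta^{CD}J_{j,AC}J_{k,DB}.
\end{equation}
From now on $J_{AB}$ without a site index denotes $\sum_jJ_{j,AB}$. Under these total generators the $Y_{AB}$ transform in the adjoint representation, which is irreducible for $d>2$. If one of them annihilates a dual conformal $F$, so do all the others. We conclude that the DCC conditions are equivalent to
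\begin{equation}\label{JY}
J_{AB}F=0,\qquad Y_{AB}F=0 .
\end{equation}

\section{The constraints on the scaling dimensions}\label{sec:nec}

The argument of this section is algebraic. Let $V$ be any vector space on which the polynomial differential operators in $y_1,\dots,y_n$ act, and suppose that the space $H\subset V$ of solutions of \eqref{JY} is not zero.

\subsection{The Lax operator}

We pass to a complex orthonormal basis of the embedding space and label the pairs $A<B$ by $\alpha,\beta,\gamma$. Then $[J_\alpha,J_\beta]=f_{\alpha\beta\gamma}J_\gamma$ with $f$ totally antisymmetric, and
\begin{equation}
Y_\alpha=\sum_jm_jJ_{j,\alpha}-\frac12\sum_{j<k}f_{\alpha\beta\gamma}J_{j,\beta}J_{k,\gamma}.
\end{equation}
Let $\{\Gamma_A,\Gamma_B\}=2\delta_{AB}$. The elements $\sigma_{AB}=\frac14[\Gamma_A,\Gamma_B]$ obey the same commutation relations as the $J_{AB}$, and they generate the even Clifford algebra $\mathcal C$. We define
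\begin{equation}
R_j=\sigma_\alpha J_{j,\alpha}-\frac h2,\qquad L_j(u)=u-m_j-R_j,\qquad T(u)=L_1(u)\cdots L_n(u).
\end{equation}
Here $L_j$ is the spinor Lax operator of \cite{CDI}, written so as to cover both even and odd $d$.

At a single point put $Z=(\Gamma\cdot X)(\Gamma\cdot\partial)$ and $E=X\cdot\partial$, so that $Z=E+2\sigma_\alpha J_\alpha$. From $\{\Gamma\cdot\partial,\Gamma\cdot X\}=d+2+2E$ we get $Z^2=(d+2E)Z-X^2\partial^2$. On the cone, with $E=-w_j$, this is $Z^2=2\theta_{2j-1}Z$. Since $2R_j=Z-\theta_{2j-1}$,
\begin{equation}\label{Rsq}
R_j^2=\tfrac14\,\theta_{2j-1}^2 .
\end{equation}

Two identities follow. For the first, let $\tau$ reverse the order of the $\Gamma$'s in any product and leave the differential operators alone. Since $\tau\sigma_\alpha=-\sigma_\alpha$, we have $\tau L_j(u-h)=u-m_j+R_j$. By \eqref{Rsq} its product with $L_j(u)$ is $(u-a_{2j-1})(u-a_{2j})$. Differential operators at different points commute, so $\tau T=\tau L_n\cdots\tau L_1$, and
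\begin{equation}\label{inv}
(\tau T)(u-h)\,T(u)=q(u),\qquad q(u)\equiv\prod_{k=1}^{2n}(u-a_k).
\end{equation}

For the second, set
\begin{equation}
C_{j,\alpha}=f_{\alpha\beta\gamma}\sigma_\beta J_{j,\gamma}=[J_{j,\alpha},R_j]=-[\sigma_\alpha,R_j].
\end{equation}
By \eqref{Rsq}, $C_{j,\alpha}$ anticommutes with $R_j$. For $0\le i\le n$ consider
\begin{equation}
Y^{(i)}_\alpha=u\sigma_\alpha+Y_\alpha+\frac12\sum_{j\le i}C_{j,\alpha}-\frac12\sum_{j>i}C_{j,\alpha}.
\end{equation}
Apart from the terms $u\sigma_\alpha+m_iJ_{i,\alpha}\mp\frac12C_{i,\alpha}$, the operators $Y_\alpha^{(i-1)}$ and $Y_\alpha^{(i)}$ coincide. Their common part contains $\sigma$ and $J_i$ only through the sum $\sigma+J_i$, which commutes with $L_i$. Hence
\begin{equation}
Y^{(i-1)}_\alpha L_i-L_iY^{(i)}_\alpha=(u-m_i)[\sigma_\alpha,L_i]-\tfrac12\{C_{i,\alpha},L_i\}=(u-m_i)C_{i,\alpha}-(u-m_i)C_{i,\alpha}=0 .
\end{equation}
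Moving through all the factors of $T$, and writing $C_\alpha=\sum_jC_{j,\alpha}=f_{\alpha\beta\gamma}\sigma_\beta J_\gamma$, we obtain
\begin{equation}\label{inter}
\big(u\sigma_\alpha+Y_\alpha-\tfrac12C_\alpha\big)\,T(u)=T(u)\,\big(u\sigma_\alpha+Y_\alpha+\tfrac12C_\alpha\big).
\end{equation}

\subsection{The eigenvalue equation}

We now show that $T(u)$ acts on $H$ as a scalar. Take $F\in H$ and expand
\begin{equation}
T(u)(1\otimes F)=\sum_{r=0}^n\Psi_r\,u^{n-r},\qquad \Psi_r\in\mathcal C\otimes V,\qquad\Psi_0=1\otimes F,\qquad\Psi_{n+1}=0 .
\end{equation}
The relation $[\sigma_\alpha+J_\alpha,T]=0$ and Eq.~\eqref{inter} give
\begin{equation}\label{rec}
J_\alpha\Psi_r=-[\sigma_\alpha,\Psi_r],\qquad \big(Y_\alpha-\tfrac12C_\alpha\big)\Psi_r=-[\sigma_\alpha,\Psi_{r+1}].
\end{equation}
By complete reducibility $\mathcal C=\Zc\oplus\Zc'$, where $\Zc$ is the centre of $\mathcal C$ and $\Zc'$ is spanned by the commutators $[\sigma_\alpha,\mathcal C]$. Suppose that $\Psi_r\in\Zc\otimes V$, as is the case for $r=0$. The first equation gives $J_\alpha\Psi_r=0$, and so $C_\alpha\Psi_r=0$. The two sides of the second equation then lie in $\Zc\otimes V$ and in $\Zc'\otimes V$ respectively, and both vanish. Thus $\Psi_r\in\Zc\otimes H$ and $\Psi_{r+1}\in\Zc\otimes V$.

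By induction, $T(u)$ restricts on $H$ to a monic polynomial $\Lambda(u)$ of degree $n$ with coefficients in $\Zc\otimes\mathrm{End}(H)$. Because $\Zc$ is commutative, $\tau$ is an automorphism of this algebra. Eq.~\eqref{inv} and its image under $\tau$, shifted by $h$, read
\begin{equation}
(\tau\Lambda)(u-h)\,\Lambda(u)=q(u),\qquad \Lambda(u-d)\,(\tau\Lambda)(u-h)=q(u-h),
\end{equation}
and together they imply
\begin{equation}\label{diff}
q(u)\,\Lambda(u-d)=q(u-h)\,\Lambda(u).
\end{equation}
A scalar equation of this kind is used in \cite{CKLMZ,KLM} to compute the eigenvalue of a given graph. Here every linear functional of $\Lambda(u)$ is a scalar polynomial solution of \eqref{diff}. The ratio of two nonzero solutions is a periodic rational function, hence a constant. Comparing leading coefficients, we find that $\Lambda(u)$ is the identity times a monic polynomial $\lambda(u)$ of degree $n$. Then \eqref{inv} becomes
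\begin{equation}\label{key}
\lambda(u)\,\lambda(u-h)=\prod_{k=1}^{2n}(u-a_k).
\end{equation}

\subsection{From the eigenvalue to the chords}\label{sec:chords}

By \eqref{rot}, a factorization of the form \eqref{key} holds for every window $(a_{l+1},\dots,a_{l+2n})$.

This remains true if we start from a local solution, although it has no Fourier transform. In the ordinary coordinates we then take for $V$ the polynomials in a vector $z$ whose coefficients are smooth functions on the given open set of momenta, with the action
\begin{equation}
x_j=z+i\frac{\partial}{\partial p_j},\qquad \frac{\partial}{\partial x_j}=ip_j\quad(j<n),\qquad\quad x_n=z,\qquad\frac{\partial}{\partial x_n}=\frac{\partial}{\partial z}-i\sum_{j<n}p_j .
\end{equation}
The element $\Phi\in V$ plays the role of $G$. The equivalences between the various forms of the CWIs are consequences of operator identities, so they hold in this space too.

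Let $\nu_l(c)\ge0$ be the multiplicity of $c\in\mathbb C$ as a root of the polynomial $\lambda$ of the window starting at $a_{l+1}$. Eq.~\eqref{key} says that
\begin{equation}\label{mult}
\nu_l(c)+\nu_l(c-h)=\#\{k:\ l<k\le l+2n,\ a_k=c\}.
\end{equation}
This determines $\nu_l$ uniquely among functions of finite support. In passing from $l-1$ to $l$, the entry $a_l$ of the window is replaced by $a_l+2h$. It follows that $\nu_l$ is obtained from $\nu_{l-1}$ by subtracting one at $a_l$ and adding one at $a_l+h$. For $1\le l\le2n$ we get
\begin{equation}\label{pos}
0\le\nu_l(c+h)=\nu_0(c+h)-\#\{1\le k\le l:\ a_k=c+h\}+\#\{1\le k\le l:\ a_k=c\}.
\end{equation}

Each value $c$ occurs $\nu_0(c)+\nu_0(c-h)$ times in $(a_1,\dots,a_{2n})$. We declare its first $\nu_0(c)$ occurrences to be opening points and the others to be closing points. We then join the $i$-th opening point of value $c$ to the $i$-th closing point of value $c+h$. If the latter is at position $l$, it is occurrence number $\nu_0(c+h)+i$ of $c+h$. By \eqref{pos}, $c$ occurs at least $i$ times before $l$. Every chord therefore opens before it closes, and \eqref{bal} holds.

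We conclude that \emph{a nonzero solution, global or local, requires a balanced diagram.} This is the necessity in (A). The uniqueness of the solution of \eqref{mult} also shows that the labels of a balanced diagram depend only on the unordered list of the $a_k$.

\section{Shadow transformations}\label{sec:moves}

To compare the spaces $\Hs(a)$ for different sequences we work on the sphere. As shown in the appendix, $\Hs(a)$ can be identified with the space of distributions on $(S^d)^n$ that satisfy \eqref{JY}.

We use the following classical result \cite{KS,Br}. For $\mathrm{Re}\,\theta<0$, the operator on $S^d$
\begin{equation}\label{S}
(S_\theta f)(\xi)=\frac{4^\theta}{\pi^{h}\,\Gamma(-\theta)}\int_{S^d}\frac{f(\xi')\,d\xi'}{|\xi-\xi'|^{d+2\theta}}
\end{equation}
intertwines the conformal actions of weights $h-\theta$ and $h+\theta$. On the spherical harmonics of degree $\ell$ it has the eigenvalue
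\begin{equation}\label{eig}
\frac{(h+\theta)_\ell}{\Gamma(\ell+h-\theta)},
\end{equation}
where $(\cdot)_\ell$ is the Pochhammer symbol. These eigenvalues are entire in $\theta$ and polynomially bounded in $\ell$, locally uniformly in $\theta$. Hence $S_\theta$ extends to an entire family of intertwiners on distributions. By \eqref{eig} it is invertible unless $\pm\theta\in h+\Nz$. At $\theta=h$ only the eigenvalue with $\ell=0$ vanishes.

For $1\le k<2n$, let $a^{(k)}$ be the sequence $a$ with $a_k$ and $a_{k+1}$ exchanged, and let $a'$ be the sequence with these two entries deleted. We derive three properties. By \eqref{rot}, if $k$ is even we may start the sequence at $a_0$, which exchanges the roles of $x$ and $y$. It is therefore enough to treat $k=2j-1$.

\paragraph{Exchange.} The exchange of $a_{2j-1}$ and $a_{2j}$ replaces $w_j$ by $d-w_j$. It leaves the other dual weights and all the $m_i$ unchanged. Since $J$ and $Y$ are built from the one-point generators, $S_{\theta_k}$ acting on the point $j$ intertwines them. This gives a map
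\begin{equation}\label{move1}
S_{\theta_k}:\Hs(a)\to\Hs(a^{(k)}),\qquad\text{which is an isomorphism if }\pm\theta_k\notin h+\Nz .
\end{equation}

\paragraph{Deletion.} Let $n\ge2$ and $\theta_k=h$, so that $w_j=0$. A distribution independent of the point $j$ is annihilated by all the $J_{j,AB}$, and on it \eqref{JY} reduces to the system for $a'$. This gives an injection $\iota:\Hs(a')\to\Hs(a)$, whose image is the kernel of $S_h$. For $a^{(k)}$ the point $j$ has weight $d$. The integral $I$ over this point is then conformally invariant, $IJ_{j,AB}=0$, and so it maps $\Hs(a^{(k)})$ to $\Hs(a')$. Since $S_h$ has no component with $\ell=0$ in its image, we have
\begin{equation}\label{move2}
\Hs(a')\xrightarrow{\ \iota\ }\Hs(a)\xrightarrow{\ S_h\ }\Hs(a^{(k)})\xrightarrow{\ I\ }\Hs(a'),\qquad \ker\iota=0,\qquad\ker S_h=\mathrm{im}\,\iota,\qquad IS_h=0 .
\end{equation}
For an even arc $k=2j$, the map $\iota$ makes $G$ independent of $x_j$. It therefore multiplies $F$ by $\delta^d(y_j-y_{j+1})$, up to a positive constant.

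\paragraph{Repeated entries.} Suppose in addition that $k\ge2$ and $(a_{k-1},a_k,a_{k+1})=(c,c,c+h)$. In $a^{(k)}$ these entries are $(c,c+h,c)$, and deleting the first two of them also produces $a'$. The map $\iota$ for the arc $k-1$ thus sends any $F'\in\Hs(a')$ to a multiple of $\delta^d(y_{j-1}-y_j)F'\in\Hs(a^{(k)})$. Integration over the point $j$ returns $F'$. Therefore
\begin{equation}\label{move3}
I:\Hs(a^{(k)})\to\Hs(a')\quad\text{is surjective if }a_{k-1}=a_k .
\end{equation}

\section{DCC solutions}

\subsection{Existence}\label{sec:ex}

Fix a balanced diagram. If two chords $(k,l)$ and $(k',l')$ cross, with $k<k'<l<l'$, we call $\varphi=a_{k'}-a_k$ their \emph{crossing angle}. Assume first that $\pm\varphi\notin h+\Nz$ at every crossing.

We proceed by induction on $n$, starting from $F=1$ for $n=1$. Let $(k,l)$ be the chord that closes first. Removing it leaves a balanced diagram, which has a nonzero solution. Using $\iota$, we put the chord back with its ends at the adjacent positions $l-1$ and $l$. We then move its opening point to position $k$, one step at a time. The points that it passes are opening points of chords which close after $l$. Each step thus creates one crossing of the original diagram, and acts on the solution by $S_{-\varphi}$, where $\varphi$ is the angle of that crossing. By \eqref{move1} and \eqref{move2} the result is a nonzero element of $\Hs(a)$.

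For arbitrary labels, replace $b_j$ by $b_j+jt$. The assumption on the crossing angles holds for all small complex $t\ne0$. The construction uses the operators $S_\theta$, the passage between $\mathbb R^d$ and $S^d$, and operations independent of $t$. It therefore gives a family $F_t$ of tempered distributions which is holomorphic near $t=0$ and nonzero for small $t\neq0$. The CWIs depend polynomially on $t$, so the first nonzero Taylor coefficient of $F_t$ solves them at $t=0$.

Hence \emph{every balanced diagram carries a nonzero DCC correlator.} Together with Section~\ref{sec:nec} this proves (A). For generic labels the sequence $a$ admits only one balanced diagram, so the $(2n-1)!!$ diagrams give distinct families of weights.

\subsection{Uniqueness}

We say that the labels are \emph{non-resonant} if
\begin{equation}\label{NR}
b_i-b_j\notin \frac d2+\Nz\qquad\text{for all }i,j .
\end{equation}
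Equal labels are allowed. Under \eqref{NR} the numbers $b_i$, which we call lower, are distinct from the numbers $b_i+h$, which we call upper. We show that $\dim\Hs(a)\le1$ for every ordering $a$ of these $2n$ numbers. The proof is by induction on $n$ and, for fixed $n$, on the number $N(a)$ of pairs of positions in which a lower entry precedes an upper one. The case $n=1$ was treated above.

Let $n\ge2$ and $\Hs(a)\ne0$. By Section~\ref{sec:chords} there is a balanced diagram with labels $b_i$, whose chords open at the lower entries. Let $a_{k+1}=c+h$ be the first upper entry. The entries before it are lower, and at least one of them equals $c$. By \eqref{NR} and \eqref{move1} we can permute them without changing $\dim\Hs(a)$ or $N(a)$. We may then assume that the copies of $c$ among them come last, so that $\theta_k=h$. Since $N(a^{(k)})=N(a)-1$, the induction hypotheses give
\begin{equation}
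\dim\Hs(a')\le1,\qquad\dim\Hs(a^{(k)})\le1 .
\end{equation}
There are three cases.
\begin{enumerate}
\item The value $c$ occurs only once before position $k+1$. Then in $a^{(k)}$ an upper entry $c+h$ is not preceded by any $c$, and there is no balanced diagram. Hence $\Hs(a^{(k)})=0$, and \eqref{move2} gives $\Hs(a)\cong\Hs(a')$.
\item It occurs at least twice and $\Hs(a')=0$. Then $S_h$ embeds $\Hs(a)$ in $\Hs(a^{(k)})$.
\item It occurs at least twice and $\Hs(a')\ne0$. By \eqref{move3}, $I$ maps a space of dimension at most one onto a nonzero space, so it is injective. From $IS_h=0$ we get $S_h=0$ on $\Hs(a)$, and again $\Hs(a)\cong\Hs(a')$.
\end{enumerate}
In each case $\dim\Hs(a)\le1$. We conclude that \emph{for a balanced diagram satisfying \eqref{NR} the DCC correlator is unique up to a constant}, which is (B). By \eqref{rot}, it is enough that \eqref{NR} holds for one choice of the first point on the circle.

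Some condition of this kind is needed. For $n=3$, with $\D=(0,0,d)$ and $w=(0,d,0)$, both $\Phi=\delta^d(p_1)$ and $\Phi=\delta^d(p_2)$ are DCC correlators. In this example $a=(0,h,2h,h,2h,3h)$, and the labels are $0,h,2h$.

\subsection{The solutions as Feynman integrals}\label{sec:feyn}

Draw the chords in the disk so that any two meet at most once and no three meet at a point. Shade the faces alternately, with the faces that touch the odd arcs shaded, and let $f(j)$ be the face that touches the arc of $y_j$. At a crossing of $(k,l)$ and $(k',l')$, we assign the angle $\varphi$ to the sector facing the part of the circle between $k$ and $k'$ and to the opposite sector. The other two sectors receive $h-\varphi$. With one vector $z_f$ for each shaded face, the drawing defines the integral
\begin{equation}\label{feyn}
F(y)=\int\prod_{f}d^dz_f\;\prod_{j=1}^n\delta^d\big(y_j-z_{f(j)}\big)\prod_{\text{crossings}}\frac1{|z_f-z_{f'}|^{2\alpha}} .
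\end{equation}
Here $f,f'$ are the shaded faces at a crossing, and $\alpha$ is the angle of its unshaded sectors.

Suppose that $0<\varphi<h$ at every crossing. For any diagram this holds if $b_1<\dots<b_n<b_1+h$, with the chords numbered in their order of opening. We claim that, throughout the construction of Section~\ref{sec:ex}, both $F$ and $G$ are positive measures. This is true for $n=1$ and is preserved by $\iota$.

Consider $S_{-\varphi}$ acting at $y_j$. On $(S^d)^n$ the positive measure $F$ is finite and invariant under $SO(d+1)$, so it gives no mass to the points at infinity. The kernel \eqref{S} is positive and integrable. The new $F$ is therefore a positive measure, equal up to a constant to the convolution of the old one with $|y_j|^{-2(h-\varphi)}$. To find the new $G$ we write
\begin{equation}
|y|^{-2(h-\varphi)}\propto\int_0^\infty dt\;t^{\varphi-1}\,(4\pi t)^{-h}e^{-y^2/4t}.
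\end{equation}
Convolution in $y_j$ with the heat kernel multiplies $G$ by $e^{-t(x_j-x_{j-1})^2}$. Restrict $t$ to $[\epsilon,1/\epsilon]$ and let $\epsilon\to0$. The convolutions increase to the new $F$ and converge to it as tempered distributions, so their Fourier transforms converge to the new $G$. By monotone convergence, the latter is a positive multiple of $|x_j-x_{j-1}|^{-2\varphi}G$. In the same way, $S_{-\varphi}$ acting at $x_j$ preserves positivity and multiplies $F$ by $|y_j-y_{j+1}|^{-2\varphi}$. This proves the claim.

These are exactly the changes of \eqref{feyn} when a crossing is added next to the boundary. On an odd arc the crossing cuts off a shaded triangle and attaches a leg of exponent $h-\varphi$. On an even arc it joins $y_j$ to $y_{j+1}$ with exponent $\varphi$. The same two operations are used to build planar electrical networks \cite{CIM}. Likewise, inserting a chord between adjacent points adds either a free point or a delta function, as $\iota$ does.

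We conclude that \emph{for the drawing produced by the construction, \eqref{feyn} is a nonzero, locally finite positive measure and a DCC correlator.} This is (C). If the faces $f(j)$ are distinct, it is a locally integrable function of the momenta. If no three chords cross pairwise, the endpoints fix the order of the crossings along each chord, and there is only one drawing.

\section{Some families of correlators}

\subsection{Identical operators}

The $2n$ points are paired in two ways, by the chords and by the even arcs. Modulo $h\mathbb Z$, the value $a_k$ is constant along a chord and changes by $-\D_j$ along the arc $2j$. The two pairings together form closed loops. Adding the changes around all the loops, we find that a DCC solution, whatever its dual weights, requires
\begin{equation}\label{signs}
\pm\D_1\pm\D_2\pm\dots\pm\D_n\in\frac d2\,\mathbb Z
\end{equation}
for some choice of signs. In particular, for an odd number of operators of equal dimension $\D$ there is no solution unless $\D/d$ is rational.

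For even $n$ we take
\begin{equation}\label{equal}
\D_j=\D,\qquad w_j=d-\D-\frac dn .
\end{equation}
The diagram of the diameters $(k,k+n)$ is then balanced, so a correlator exists for every $\D$. Starting from the second point, the labels are $rd/n$ and $rd/n+h-\D$, with $0\le r<n/2$. By (B) the correlator is unique provided that
\begin{equation}
\D+\frac{kd}{n}\notin(-\Nz)\cup(d+\Nz)\qquad\text{for all integers }|k|<\frac n2 .
\end{equation}
For $h-d/n<\D<h$ it is an integral \eqref{feyn} with $n(n-1)/2$ propagators. At $n=4$, Eq.~\eqref{equal} gives $w_j=3d/4-\D$, which is the dual weight of the 3K solution of \cite{MC,CM}. That solution thus has a counterpart at every even multiplicity and, for generic $\D$, at no odd one.

\subsection{Weights not exceeding $d/2$}\label{sec:convex}

Let all the $\D_j$ and $w_j$ be real and at most $h$. The sequence $(a_k)_{k\in\mathbb Z}$ is then nondecreasing. If a balanced diagram exists, the values of this sequence, with multiplicity, are the $n$ progressions $b_i+h\mathbb Z$. This forces $a_{k+n}=a_k+h$. Conversely, this relation says that the diameters form a balanced diagram. Choosing the first point so that $\theta_n>0$, the labels satisfy $a_1\le\dots\le a_n<a_1+h$, and \eqref{NR} holds.

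In this range, therefore, there are no exceptional cases. \emph{A correlator exists if and only if}
\begin{equation}\label{opp}
\theta_{k+n}=\theta_k\quad\text{for all }k,\qquad\theta_1+\dots+\theta_n=\frac d2,
\end{equation}
\emph{and it is then unique up to a constant.}

For $n=4$, Eq.~\eqref{opp} reads $\D_1=\D_3$, $\D_2=\D_4$, $w_1=w_3$, $w_2=w_4$ and $w_1+w_2+\D_1+\D_2=3d/2$. These are the weights of the hypergeometric family with equal opposite dimensions found in \cite{C26}. Its three shadow families follow from the exchanges \eqref{move1} on the arcs $2$ and $4$.

For $n=5$, Eq.~\eqref{opp} reads $w_j=\D_{j+2}$ and $\sum_j\D_j=2d$, with cyclic indices. When all $\D_j<h$, the unique correlator is
\begin{equation}
\Phi=C\,\prod_{j=1}^5|p_j|^{2\D_j-d}\int\frac{d^dy_0}{\prod_{j=1}^5|y_0-y_j|^{2\alpha_j}},\qquad\alpha_j=d-\D_{j+1}-\D_{j+3}.
\end{equation}
Indeed, $\alpha_j>0$, $\sum_j\alpha_j=d$ and $\alpha_j+\alpha_{j+1}=\D_j$. The integral alone is \eqref{feyn} for the chords joining $2j-1$ to $2j+2$, with dual weights $\alpha_j$ and dimensions $d-\D_j$. The prefactor is produced by the exchanges on the five even arcs.

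\subsection{Fishnet integrals}

Consider an $N_1\times N_2$ square lattice of integration points, with $n=2N_1+2N_2$ legs ending at independent points $y_j$ and with all propagators equal to $|y-y'|^{-d/2}$. In $d=4$ these are the rectangular fishnets of \cite{CKLMZ}.

The integral has the form \eqref{feyn}, the chords being the diagonal lines through the midpoints of the edges. Going around the four sides, we take $a_k$ to be the outward direction of the $k$-th end of a chord, with $d/4$ for each quarter turn. This gives
\begin{equation}\label{fish}
a=\frac d4\,\Big((0,1)^{N_1},\ (1,2)^{N_2},\ (2,3)^{N_1},\ (3,4)^{N_2}\Big),
\end{equation}
where a power denotes repetition. The weights are $w_j=d/4$, with $\D_j=3d/4$ along the sides and $\D_j=d/2$ at the corners. The diagram is balanced, all its crossing angles equal $d/4$, and no three chords cross pairwise. By (C), the fishnet integral is a DCC correlator.

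The labels of \eqref{fish} are resonant. However, each of the four blocks can be sorted by exchanges with $\theta_k=-d/4$, which are isomorphisms by \eqref{move1}. The sorted sequence has all $\theta_k\ge0$, so Section~\ref{sec:convex} applies. Hence \emph{for all $N_1,N_2$ and all $d>2$, the fishnet integral is the only DCC correlator with these weights, up to a constant.} No permutation symmetry or boundary value is needed to single it out.

\section{Conclusions}

We have determined, for any number of scalar operators in $d>2$, the weights for which conformal and dual conformal symmetry are compatible. The condition is the existence of a balanced chord diagram. The equality of opposite dimensions found at four points is the special case in which all the chords are diameters. For non-resonant labels the two symmetries fix the correlator up to one constant, as ordinary conformal symmetry does for generic 3-point functions.

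Two questions are left open. For resonant labels we have proved existence, but we have computed the dimension of $\Hs(a)$ only in special cases, and it can exceed one. We have also not counted the local solutions, which for $n>4$ generalize the four Appell functions of the 4-point problem.

\appendix
\section{Properties of conformal distributions on the sphere}

Identify $\mathbb R^d$ with $S^d\setminus\{\infty\}$ by stereographic projection, and identify $F(y)$ with the distribution $\prod_j\big((1+y_j^2)/2\big)^{w_j}F$ on $U=(S^d\setminus\{\infty\})^n$. The connected conformal group $\mathcal G=SO_0(d+1,1)$ acts with weights $w_j$ on the distributions on $(S^d)^n$, and its generators are the $J_{AB}$.

Let $J_{AB}F=0$ on $U$. For $\xi\in(S^d)^n$, the set $\mathcal G_\xi=\{g\in\mathcal G:\ g\xi\in U\}$ is the complement of finitely many closed submanifolds of codimension $d\ge2$. It is therefore nonempty and path connected. For $g\in\mathcal G_\xi$ the weighted pullback $g^*F$ is defined near $\xi$. Along a path $g_s$ in $\mathcal G_\xi$, all the $g_s^*F$ are defined on a common neighbourhood of $\xi$, and the CWIs give $\frac{d}{ds}g_s^*F=0$ there. The germ of $g^*F$ at $\xi$ is thus independent of $g$. These germs patch together to a $\mathcal G$-invariant distribution $\bar F$ on $(S^d)^n$ which extends $F$.

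Every orbit of $\mathcal G$ meets $U$, so an invariant set disjoint from $U$ is empty. Applied to the support of the difference of two invariant extensions, this shows that $\bar F$ is unique. The distributions $Y_{AB}\bar F$ span a $\mathcal G$-invariant space, so the union of their supports is invariant as well. Hence $Y_{AB}F=0$ implies $Y_{AB}\bar F=0$.

Conversely, the restriction to $U$ of any distribution on $(S^d)^n$ is tempered. This is because a Schwartz function, multiplied by any powers of the $1+y_j^2$, extends smoothly to $(S^d)^n$. This proves the identification used in Section~\ref{sec:moves}. Both the extension and the restriction depend on the weights only through powers of positive smooth functions. They therefore preserve holomorphic dependence on a parameter, as required in Section~\ref{sec:ex}.

\end{document}
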